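\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remarks}{Remarks}
\newtheorem*{proofoftame}{Proof of $\eqref{eq:tame}$}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\widetilde}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\x}{\mathbf{x}}
\renewcommand{\t}{\mathbf{t}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cores}{cor}

\title{A noncrossed product of degree nine from a cubic Gauss sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brussel proved that there are noncrossed products over $\Q(t)$ and $\Q((t))$,
and Hanke exhibited one by solving norm equations on a computer.
We construct Hanke's twisted Laurent series ring in closed form.
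The outer automorphism is given by one short formula, and its properties
follow from one identity for the cubic Gauss sum modulo $7$.
The proof that the ring is a noncrossed product of index and exponent $9$
can be checked entirely by hand and uses no local-global principle.
\end{abstract}

\maketitle

Let $\zeta=e^{2\pi i/7}$ and $K=\Q(\zeta+\zeta^{-1})$.
We write down a cyclic division algebra $D$ of degree $3$ with centre $K$,
together with an automorphism $\wt\sigma$, and prove the theorem of Hanke
\cite{hanke:laurent}:
\emph{the ring $D((\x,\wt\sigma))$ is a division algebra of index and
exponent $9$ over $\Q((\t))$, and none of its maximal subfields is Galois
over $\Q((\t))$.}
The closing remarks show that this ring is isomorphic to the one in
\cite{hanke:laurent}.

The numbers $\alpha_i:=\zeta^{3^i}+\zeta^{-3^i}$, $i\in\Z/3$, satisfy
$$
\alpha_0+\alpha_1+\alpha_2=-1,\qquad
\alpha_i^2=\alpha_{i+2}+2,\qquad
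\alpha_i\alpha_{i+1}=-1-\alpha_i,
$$
and $\sigma:\alpha_i\mapsto\alpha_{i+1}$ generates $\Gal(K/\Q)$.
Put $\omega=e^{2\pi i/3}$, extend $\sigma$ to $K(\omega)$ by
$\sigma(\omega)=\omega$, and write a bar for complex conjugation.
The Gauss sum
$$
\beta:=\alpha_0+\omega\alpha_1+\omega^2\alpha_2
$$
has $\sigma(\beta)=\omega^2\beta$ and $\sigma(\bar\beta)=\omega\bar\beta$.
Multiplying out gives $\beta\bar\beta=7$ and
$$
\beta^2=(\alpha_2-2\alpha_1)+\omega(\alpha_1-2\alpha_0)
+\omega^2(\alpha_0-2\alpha_2)=(\omega^2-2\omega)\bar\beta .
$$
So $\beta^3=-7J$ with $J:=1+3\omega$. We shall use this in the form
\begin{equation}\label{eq:key}
14-\beta^3=-21\omega^2,\qquad 14-\bar\beta^3=-21\omega .
\end{equation}

Let $\gamma:=\beta/\bar\beta$, so that $\sigma(\gamma)=\omega\gamma$.
Choose a complex cube root $v$ of $\gamma$ and set $E:=K(\omega,v)$.
Since $v^9=J/\bar J$, $J+\bar J=-1$ and $J\bar J=7$, the number $v$ is a root of
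$7X^{18}+13X^9+7$.
Modulo $2$ this is the $27$-th cyclotomic polynomial, which is irreducible
because $2$ has order $18$ modulo $27$.
As $[E:\Q]\leq 18$, it follows that $E=\Q(v)$ has degree $18$ and that
$2$ is inert in $E$.
In particular $\phi:v\mapsto\omega^2v$ generates $\Gal(E/K(\omega))$.
We have $\bar v=v^{-1}$, so complex conjugation acts on $E$ and commutes
with $\phi$.
Therefore $L:=E\cap\R=K(\theta)$, where $\theta:=v+v^{-1}$, is a cyclic cubic
extension of $K$ with group generated by $\phi$. Define
$$
D:=(L/K,\phi,14)=L\oplus Lu\oplus Lu^2,\qquad
u^3=14,\quad ul=\phi(l)u\quad(l\in L).
$$
Because $2$ is inert in $L$, the element $14$ is a prime element of the field
$K_2:=K\otimes_\Q\Q_2$, and it is not a norm from the unramified cubic
extension $L\otimes_\Q\Q_2$.
Hence
\begin{equation}\label{eq:local}
D_2:=D\otimes_\Q\Q_2\ \text{ is a division algebra,}
\end{equation}
and so is $D$.

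To define $\wt\sigma$ we pass to
$B:=(E/K(\omega),\phi,14)=E\oplus Eu\oplus Eu^2$,
the $K(\omega)$-algebra with generators $u,v$ and relations
\begin{equation}\label{eq:rel}
u^3=14,\qquad v^3=\gamma,\qquad vu=\omega uv .
\end{equation}
Conjugating the three coefficients in $E$ is a ring automorphism
$b\mapsto\bar b$ of $B$, with fixed ring $D$.
Let $z:=u-\beta$, so that $\bar z=u-\bar\beta$.
In the commutative ring $K(\omega)[u]$, equation \eqref{eq:key} gives
\begin{equation}\label{eq:norms}
\prod_{i=0}^2(\omega^iu-\beta)=\prod_{i=0}^2(u-\omega^i\beta)=-21\omega^2,
\end{equation}
and the same products with $\bar\beta$ for $\beta$ equal $-21\omega$.
Thus $z$ and $\bar z$ are invertible.
We extend $\sigma$ from $K(\omega)$ to $B$ by
\begin{equation}\label{eq:sigma}
\wt\sigma(u):=u,\qquad
\wt\sigma(v):=z\,v\,\bar z^{-1}=(u-\beta)\,v\,(u-\bar\beta)^{-1}.
\end{equation}
Three things have to be checked.

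First, the relations \eqref{eq:rel} are respected.
This is clear for the first and the third, as $z$ and $\bar z$ commute with $u$.
For the second, let $\tau$ be the automorphism $y\mapsto vyv^{-1}$ of
$K(\omega)[u]$, which sends $u$ to $\omega u$.
Then $\wt\sigma(v)=z\,\tau(\bar z)^{-1}v$, and the first product in
\eqref{eq:norms} yields
$$
\wt\sigma(v)^3
=\frac{z\,\tau(z)\,\tau^2(z)}{\bar z\,\tau(\bar z)\,\tau^2(\bar z)}\;v^3
=\frac{-21\omega^2}{-21\omega}\,\gamma=\omega\gamma=\sigma(\gamma).
$$
So $\wt\sigma$ is a ring endomorphism of $B$.

Second, the other product in \eqref{eq:norms} yields
$$
\wt\sigma^3(v)=\wt\sigma^2(z)\,\wt\sigma(z)\,z\cdot v\cdot
\bigl(\wt\sigma^2(\bar z)\,\wt\sigma(\bar z)\,\bar z\bigr)^{-1}
=\omega v=u^{-1}vu .
$$
Since $\wt\sigma^3$ fixes $K(\omega)$ and $u$, we obtain
\begin{equation}\label{eq:cube}
\wt\sigma^3(b)=u^{-1}bu\qquad(b\in B).
\end{equation}

Third, $\wt\sigma$ commutes with the bar. This is clear on $K(\omega)[u]$, and
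$$
\ovl{\wt\sigma(v)}=\bar z\,v^{-1}z^{-1}=\wt\sigma(v)^{-1}=\wt\sigma(\bar v).
$$
Hence $\wt\sigma$ maps $D$ into itself.
By \eqref{eq:cube} it is an automorphism of $D$, and it is outer since it
induces $\sigma$ on the centre.

\begin{remarks}
The constant $14$ is the only rational number $m$ for which $m-\beta^3$ lies
in $\omega^2\Q$. It happens to be divisible by $2$ exactly once, which is what
\eqref{eq:local} requires.

In \cite{hanke:laurent} the image of a generator of $L$ and an element inducing
$\wt\sigma^3$ are each specified by $27$ integers.
The automorphism was found by machine from norm equations in fields of degrees
$27$ and $9$, as explained in \cite{hanke:issac}.
Formulas \eqref{eq:sigma} and \eqref{eq:cube} replace these data.
For comparison only, here is \eqref{eq:sigma} expanded inside $D$, with
$\alpha:=\alpha_0$, $\pi:=\alpha^2-\alpha-2$ and $\eta:=\phi^2(\theta)$:
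$$
21\,\wt\sigma(\theta)=7\bigl(\pi\theta-(\alpha+1)^2\eta\bigr)
-\bigl((\alpha-2)^2\theta+(5\alpha^2+\alpha-1)\eta\bigr)u
+\pi(\theta+2\eta)u^2 .
$$

The evaluation of $\beta^3$ is classical.
Adjoining roots of unity and descending afterwards is a method of Albert
\cite[Ch.~IX]{albert}; see also Vishne \cite{vishne}.
The two norm conditions met by $z\,\tau(\bar z)^{-1}$ are of the kind that
govern abelian crossed products in Amitsur--Saltman \cite{amitsur-saltman}.
What I have not found in the literature is their closed solution
\eqref{eq:sigma}, compatible with the descent to $K$.
\end{remarks}

Now let $R:=D((\x,\wt\sigma))$, the division ring of Laurent series
$\sum a_i\x^i$ over $D$ in which $\x a=\wt\sigma(a)\x$.
By \eqref{eq:sigma} and \eqref{eq:cube} the element
$$
\t:=u\x^3
$$
commutes with $\x$ and with $D$.
A series commutes with $K$ exactly when $a_i=0$ for all $i$ prime to $3$,
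that is, when it lies in $D((\t))$.
Such a series is central exactly when its coefficients with respect to $\t$
lie in $K$ and are fixed by $\sigma$.
So the centre of $R$ is $\Q((\t))$.
The decomposition $R=\bigoplus_{j=0}^2D((\t))\x^j$ shows that $R$ has dimension
$81$ over its centre, hence index $9$.

It remains to exclude Galois maximal subfields and to find the exponent.
For a field $F$ with a discrete valuation, let $k_F$ denote the residue field.
We use the basic theory of decomposition and inertia groups
\cite[Ch.~I, \S7]{serre}, and the following well-known fact, which is proved
at the end.
\begin{equation}\label{eq:tame}
\text{\begin{minipage}{10cm}
Let $M/F$ be a finite abelian extension, and fix a discrete valuation on $M$
for which $k_F$ is perfect. If the ramification index $e$ is nonzero in $k_F$,
then $k_F$ contains a root of unity of order $e$.
\end{minipage}}
\end{equation}

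\begin{example}
For $0\neq r\in R$ let $\ord r$ be the least exponent of $\x$ occurring in $r$.
On a subfield $M$ of $R$ containing $\Q((\t))$, the map $\ord$ is a discrete
valuation, and on $\Q((\t))$ it is three times the $\t$-adic one.
Taking constant terms of power series identifies $k_M$ with a subfield of $D$.
\end{example}

Suppose that $R$ has a maximal subfield $M$ which is Galois over $\Q((\t))$.
The Galois group has order $9$ and is therefore abelian.
We apply \eqref{eq:tame} at $\t$, at $2$ and at $7$.

At $\t$, the ramification index divides $9$, and $\Q$ has no non-trivial root
of unity of odd order. So $M/\Q((\t))$ is unramified.
As $\Q((\t))$ is complete, $N:=k_M\subset D$ is an abelian extension of $\Q$
of degree $9$.
The field $NK\subset D$ has degree at most $3$ over $K$, whence $K\subset N$.

At $2$, the algebra $N\otimes_\Q\Q_2\subset D_2$ is a field by \eqref{eq:local}.
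So $N$ has a single prime above $2$, and it is unramified because
$\F_2^\times$ is trivial.
Its Frobenius automorphism therefore generates $\Gal(N/\Q)$, and this group is
cyclic.

At $7$, the field $K\subset\Q(\zeta)$ is totally ramified, so the inertia
subgroup of $\Gal(N/\Q)$ maps onto $\Gal(K/\Q)$.
No proper subgroup of a cyclic group of order $9$ does this.
Thus $7$ has ramification index $9$ in $N$, whereas $\F_7^\times$ has order $6$.
This contradicts \eqref{eq:tame}, and so $R$ is a noncrossed product.

For the exponent we use three standard properties of corestriction of Brauer
classes \cite[Chs.~VII, XI, XIII]{serre}.
Restriction followed by corestriction is multiplication by the degree;
corestriction commutes with linearly disjoint extension of scalars;
and between $p$-adic fields it preserves Hasse invariants, so is injective.
The restriction of $[R]$ to $K((\t))$ is the class of the centralizer of
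$K((\t))$ in $R$, which is $D((\t))$.
Hence $3[R]$ is the image of $\cores_{K/\Q}[D]$ over $\Q((\t))$.
Over $\Q_2((\t))$ it becomes the image of $\cores_{K_2/\Q_2}[D_2]$, a class
which is nonzero by \eqref{eq:local}.
If $\Delta$ is the division algebra in that class, then $\Delta((\t))$ is again
a division algebra. So $3[R]\neq0$.
The exponent divides the index and is therefore $9$.
This completes the proof of the theorem.

\begin{remarks}
The ring of fractions $D(\x,\wt\sigma)$ of the twisted polynomial ring has
centre $\Q(\t)$ and becomes $R$ on extending scalars to $\Q((\t))$.
A Galois maximal subfield would extend to one of $R$, and the exponent cannot
grow under scalar extension.
So $D(\x,\wt\sigma)$ is also a noncrossed product of index and exponent $9$.

Noncrossed products were discovered by Amitsur \cite{amitsur}.
The passage to the residue field and the use of two primes with few roots of
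unity come from Brussel \cite{brussel} and Hanke \cite{hanke:laurent}; the
field $K$ and the primes $2$ and $7$ are Hanke's choice.
The argument above shortens his by using \eqref{eq:tame} for abelian
extensions, as Hanke--Sonn \cite{hanke-sonn} do over local fields.
This removes the case distinctions, and $D$ need not be examined at $7$.
The exponent is obtained in \cite{hanke:laurent} from the result that division
algebras of prime exponent over $\Q((\t))$ are crossed products, which is not
needed here.
Existence proofs that rest on local-global principles, without an explicit
automorphism, are in \cite{hanke:thesis} and Coyette \cite{coyette}.

Our treatment of $R$ used only \eqref{eq:local} and an element $d\in D^\times$
with $\wt\sigma^3=\Inn(d)$ and $\wt\sigma(d)=d$, in our case $d=u^{-1}$.
It therefore applies unchanged to the data of \cite{hanke:laurent}.
In fact the two rings are isomorphic, as we now show.
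This comparison is the only place where global theory enters, namely the
theorem that a central simple algebra over a number field is determined by its
degree and its Hasse invariants, whose sum is zero \cite[Ch.~18]{pierce}.

Hanke's algebra is $D'=(K(\xi)/K,\psi,2\pi)$, where $\pi=\alpha^2-\alpha-2$ has
norm $7$ and
$$
\xi^3+(\alpha-2)\xi^2-(\alpha+1)\xi+1=0,\qquad
\psi(\xi)=-\xi^2+(1-\alpha)\xi+2 .
$$
This cubic has discriminant $(\pi+9)^2$.
From $\pi^3=7\pi+7$ we see that $\pi+9$ has prime norm $673$, and
$2\pi\equiv-18\equiv54^3$ modulo $\pi+9$.
So $D'$ splits outside $2$ and $7$.

The same is true of $D$, and it suffices to see it for $B$.
Outside $2$, $3$ and $7$, both $\gamma$ and $14$ are units and $E/K(\omega)$ is
unramified.
There is one prime of $K(\omega)$ above $3$, so splitting there can be tested
after corestriction to $\Q(\omega)$.
By the projection formula this replaces $\gamma$ in \eqref{eq:rel} by its norm
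$\gamma^3$.
The resulting cyclic algebra splits at $3$, because
$\Q(\omega,\gamma)=K(\omega)$ is unramified over $\Q(\omega)$ at $3$ and $14$
is a unit there.

Modulo $2$ we have $v^9\equiv\omega$, and so
$$
\theta^8\equiv\omega^2v+\omega v^{-1}=\phi(\theta),\qquad
\xi^8\equiv\xi^2+(\alpha+1)\xi\equiv\psi(\xi),
$$
the second by squaring $\xi^4\equiv(\alpha^2+\alpha+1)(\xi^2+\xi)+\alpha$.
Thus $\phi$ and $\psi$ are the Frobenius automorphisms at $2$, and both algebras
have invariant $1/3$ there.
Only the prime above $7$ is left, so $D\cong D'$ over $K$.
Our $\sigma$ is the same as in \cite{hanke:laurent}, and by Skolem--Noether any
two of its extensions to $D$ differ by an inner automorphism $\Inn(a)$.
Replacing $\x$ by $a\x$ then identifies the two twisted Laurent series rings.
\end{remarks}

\begin{proofoftame}
Let $I\subset Z$ be the inertia and decomposition groups.
Then $|I|=e$, and $k_M/k_F$ is Galois with group $Z/I$.
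For $g\in I$ let $\chi(g)\in k_M^\times$ be the residue of $g(y)/y$, where $y$
is a prime element of $M$.
Since $g$ acts trivially on $k_M$, the choice of $y$ is immaterial, and it
follows that $\chi$ is a homomorphism.
An element $h\in Z$ commutes with $g$, so it sends $g(y)/y$ to $g(hy)/hy$ and
fixes $\chi(g)$. Hence $\chi(I)\subset k_F^\times$.

Suppose $\chi(g)=1$ and let $n$ be the order of $g$, a divisor of $e$.
Put $y':=\sum_{j=0}^{n-1}g^j(y)$.
Then $y'/y$ has residue $n\neq0$, so $y'$ is a prime element of $M$ fixed by $g$.
The ramification index of $M$ over the fixed field of $g$ is therefore $1$.
It also equals $n$, because $g\in I$.
So $\chi$ is injective, and $\chi(I)$ is a subgroup of $k_F^\times$ of order $e$,
necessarily cyclic. \qed
\end{proofoftame}

\end{document}
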